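\documentclass{amsart}

\parskip = \medskipamount
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\ind}{\operatorname{ind}_{\Z_2}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\begin{document}

\title{A Short Proof that the Half-Volume Spectrum is Achieved}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazurowski and Zhou proved that, on a closed manifold of dimension $3\le n+1\le 7$, every value $\tilde c(p)$ of the phase transition half-volume spectrum is the total area of a constant mean curvature hypersurface bounding half of the volume and some minimal hypersurfaces of even multiplicity. We give a shorter proof. The min-max step uses only finite dimensional Morse theory, and the Lagrange multipliers are bounded by testing against one fixed vector field. The growth condition on the potential is no longer needed. We also treat the case in which the multipliers tend to zero.
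\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the Laplacian on a closed, connected Riemannian manifold $(M^{n+1},g)$ are min-max values of the Dirichlet energy. The constraint $\int_M u=0$ hardly affects this linear problem: it discards the constant eigenfunction and shifts the spectrum by one place. For the area functional, the analogous constraint asks a hypersurface to divide $M$ into two parts of equal volume. Here the effect is greater, since critical points now have constant mean curvature and need not be minimal.

Gromov \cite{Gro} introduced the min-max values $\omega_p$ of the area functional, and Liokumovich, Marques, and Neves \cite{LMN} found their asymptotic growth. Building on the work of Guaraco \cite{Gua}, Gaspar and Guaraco \cite{GG} defined counterparts $c(p)$ using the Allen-Cahn energy and realized them by minimal hypersurfaces. Later, Dey \cite{Dey} identified the two sequences.

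In \cite{MZ}, Mazurowski and Zhou imposed the half-volume constraint in both theories. They obtained sequences $\tilde\omega_p$ and $\tilde c(p)$, and they realized each $\tilde c(p)$ by hypersurfaces. In \cite{MZ2}, they developed an Almgren-Pitts theory which realizes $\tilde\omega_p$ with multiplicity one for generic metrics when $3\le n+1\le 5$. More recently, Talipov \cite{Tal} showed that $\tilde\omega_p=\tilde c(p)$, and Jiao and Zhu \cite{JZ} proved directly that $\omega_p\le\tilde\omega_p\le\omega_{p+1}$.

The purpose of this paper is to give a simpler proof of the realization theorem in \cite{MZ}. The definition of $\tilde c(p)$ is recalled in Section \ref{spec}. An immersed hypersurface is \emph{almost-embedded} if it is locally an ordered union of embedded sheets.

\begin{theorem}[{Mazurowski and Zhou \cite[Theorem 3]{MZ}}]
\label{main}
Suppose that $M^{n+1}$ is closed and connected, with $3\le n+1\le 7$. For every even double-well potential and every $p\in\N$, one can find
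\begin{itemize}
\item[(i)] an open Caccioppoli set $\Omega$ of volume $\frac12\vol(M)$, such that $\bd\Omega$ is a smooth, almost-embedded hypersurface of constant mean curvature,
\item[(ii)] pairwise disjoint, smooth, closed minimal hypersurfaces $\Sigma_1,\dots,\Sigma_\ell\subset M\setminus\Omega$, where $\ell\ge 0$,
\item[(iii)] positive even integers $\theta_1,\dots,\theta_\ell$,
\end{itemize}
for which
\[
\tilde c(p)=\area(\bd\Omega)+\theta_1\area(\Sigma_1)+\dots+\theta_\ell\area(\Sigma_\ell).
\]
\end{theorem}

\noindent Here $\bd\Omega$ is the boundary in the sense of Caccioppoli sets, that is, the closure of the reduced boundary $\bd^*\Omega$. If its mean curvature is non-zero, it is also the topological boundary of $\Omega$. If it is minimal, then $\Omega$ is a union of components of $M\setminus(\bd\Omega\cup\bigcup\Sigma_i)$. In that case we do not assert that the $\Sigma_i$ all lie on one side of $\bd\Omega$, and a $\Sigma_i$ may be a component of $\bd\Omega$. This absorbs the multiplicity $\theta_0$ that \cite{MZ} allows on a minimal $\bd\Omega$.

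As in \cite{MZ}, we construct constrained critical points of the Allen-Cahn energy and then apply the regularity theory for limit interfaces \cite{HT,BW}. That theory assumes uniform bounds on the energy, the Morse index, the Lagrange multiplier, and the supremum norm, and the task is to produce solutions with these bounds. In \cite{MZ}, this takes a growth condition of order $q\in(2,\frac{11}{5})$ on the potential, a Palais-Smale argument, an infinite dimensional index estimate, six lemmas adapting a mollification argument of Chen \cite{Chen}, and an iteration of $L^q$ estimates. We replace all of these by three observations.
\begin{itemize}
\item The number $\tilde c(p)$ depends only on the values of the potential in $[-3,3]$. So we may take the potential to be quadratic at infinity.
\item For such a potential, min-max can be done on finite spans of Laplace eigenfunctions, where the index bound is classical Morse theory. The resulting critical points converge because their Laplacians are bounded in $L^2$.
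\item The solutions converge in $L^1$ to a non-constant function, whatever the multipliers may be. A single vector field which detects this limit bounds the multipliers, and the maximum principle then bounds the solutions.
\end{itemize}

These tools have precedents. Galerkin approximation is classical, and general index bounds for min-max critical points are due to Lazer and Solimini \cite{LS}, among others. Finite dimensional approximation of the admissible sets appears in \cite{GG,Tal}, and \cite{Tal} also corrects families to have mean zero. Modified potentials are used in a mass constrained problem in \cite{CNOOP}. The $L^1$ compactness is Modica's \cite{Mod}, and the use of a vector field to find the multiplier goes back to Luckhaus and Modica \cite{LM}, who studied minimizers.

Finally, the regularity theorem quoted in \cite{MZ} assumes that the multipliers have a positive limit. The February 2023 version of \cite{MZ}, to which all our comparisons refer, does not discuss a zero limit. This case is needed for Theorem \ref{main}, so we prove it in the appendix by adapting an argument of Tonegawa and Wickramasekera \cite{TW}.

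\section{The Half-Volume Spectrum and the Potential}
\label{spec}

In this section, we recall the definition of $\tilde c(p)$ and reduce to potentials with bounded second derivative. Throughout, $M$ is closed and connected, and $C$ stands for various constants independent of $\eps$.

An \emph{even double-well potential} is a smooth even function $W\colon\R\to[0,\infty)$ with the following properties. It has a non-degenerate local maximum at $0$ and a non-degenerate minimum $W(1)=0$, it decreases on $(0,1)$ and increases on $(1,\infty)$, and $W''\ge\kappa>0$ outside a compact subinterval of $(-1,1)$. Put
\[
\Phi(t)=\int_0^t\sqrt{W(s)/2}\,ds,\qquad \sigma=2\Phi(1),\qquad E_\eps(u)=\int_M\frac\eps2|\nabla u|^2+\frac{W(u)}{\eps}.
\]

Consider a compact set $A\subset W^{1,2}(M)\setminus\{0\}$ with $A=-A$. Let $\mu\in H^1(A/\pm;\Z_2)$ be the Alexander-Spanier class of the double cover $A\to A/\pm$. The index $\ind(A)$ is the largest $j$ with $\mu^{j-1}\ne0$. By \cite{FR}, it does not decrease under odd continuous maps, it is subadditive, and every closed invariant subset has a closed invariant neighborhood of the same index. Let $\mathcal F_p$ consist of the sets $A$ with $\ind(A)\ge p+1$, and let
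\[
Y=\Big\{u\in W^{1,2}(M):\int_M u=0\Big\},\qquad \mathcal G_p=\{A\in\mathcal F_p: A\subset Y\}.
\]
The half-volume spectrum is given by
\[
\tilde c(\eps,p)=\frac1{2\sigma}\inf_{A\in\mathcal G_p}\sup_{u\in A}E_\eps(u),\qquad \tilde c(p)=\liminf_{\eps\to0}\tilde c(\eps,p).
\]
The same formulas with $\mathcal F_p$ in place of $\mathcal G_p$ define $c(p)$, which is finite by the upper bound of Gaspar and Guaraco \cite{GG}.

It follows that $\tilde c(p)$ is finite, by an argument from \cite{MZ} which we repeat. Given $A\in\mathcal F_{p+1}$, take an invariant open neighborhood $U$ of $A\cap Y$ in $A$ with $\ind(\overline U)=\ind(A\cap Y)$. The sign of $\int_M u$ is an odd continuous map $A\setminus U\to\{\pm1\}$, so $p+2\le\ind(A\cap Y)+1$. Hence $A\cap Y\in\mathcal G_p$, and $\tilde c(p)\le c(p+1)<\infty$.

Let $Tu=\max(-2,\min(u,2))$. Since $W(t)\ge\frac\kappa2(|t|-1)^2$ for $|t|\ge1$, we have
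\begin{equation}
\label{trunc}
\|u-Tu\|_{L^1}\le C\eps E_\eps(u).
\end{equation}
Thus truncation violates the constraint only slightly, and the error can be repaired cheaply.

\begin{prop}
\label{indep}
Two even double-well potentials which agree on $[-3,3]$ have the same half-volume spectrum.
\end{prop}

\begin{proof}
Call the potentials $W$ and $\hat W$, and let $\hat E_\eps$ be the energy for $\hat W$. Let $m(u)$ be the average of $Tu$, and define $Su=Tu-m(u)$. The map $S\colon Y\to Y$ is odd and continuous. If $Su=0$, then $Tu$ is constant, so $u$ does not change sign and hence $u=0$. Therefore $S(A)\in\mathcal G_p$ whenever $A\in\mathcal G_p$.

Suppose that $u\in Y$ and $E_\eps(u)\le L$. Then $|m(u)|\le CL\eps$ by \eqref{trunc}, so $|Su|\le3$ once $\eps$ is small in terms of $L$. The function $\sqrt W$ is Lipschitz on $[-3,3]$, because the zeros of $W$ are non-degenerate. This gives
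\[
\sqrt{\hat W(Su)}\le\sqrt{W(Tu)}+C|m(u)|\le\sqrt{W(u)}+CL\eps .
\]
Also $|\nabla Su|\le|\nabla u|$, so the triangle inequality in $L^2$ yields
\[
\hat E_\eps(Su)^{1/2}\le L^{1/2}+CL\eps^{1/2}.
\]
Take any $L>2\sigma\tilde c(p)$. Along a sequence $\eps\to0$, there are sets $A\in\mathcal G_p$ on which $E_\eps\le L$. Their images under $S$ show that the $p$-th value for $\hat W$ is at most $L/2\sigma$, and hence at most $\tilde c(p)$. Now exchange the two potentials.
\end{proof}

We may therefore change $W$ outside $[-3,3]$ so that $W''$ is a positive constant outside $[-4,4]$. \emph{From now on we assume this has been done.} In particular, $W''$ is bounded, $|W'(t)|\le C|t|$, and $E_\eps$ is continuous on $W^{1,2}(M)$.

\section{Critical Points Associated to the Half-Volume Spectrum}

In this section, we construct and estimate solutions $u\in Y$ of
\begin{equation}
\label{pde}
-\eps\Delta u+\frac{W'(u)}{\eps}=\lambda,\qquad\lambda\in\R.
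\end{equation}
The \emph{Morse index} of a solution is the largest dimension of a subspace of $W^{1,2}(M)$ on which
\[
Q_u(v)=\int_M\eps|\nabla v|^2+\frac{W''(u)}{\eps}v^2
\]
is negative definite. We start with a standard finite dimensional fact.

\begin{lem}
\label{morse}
Let $f$ be a smooth function on a finite dimensional manifold $X$ without boundary, and let $\beta\in H^p(X;\Z_2)$. Define
\[
c=\inf\big\{\max\nolimits_A f: A\subset X\text{ is compact and }\beta|_A\ne0\big\}.
\]
If $\{f\le b\}$ is compact for some $b>c$, then $f$ has a critical point at level $c$ with Morse index at most $p$.
\end{lem}

\begin{proof}
Assume first that $f$ is a Morse function, and let $X_\pm=\{f\le c\pm\delta\}$ with $\delta>0$ small. The class $\beta$ is non-zero on $X_+$ and zero on $X_-$, so $H^p(X_+,X_-;\Z_2)\ne0$. Up to homotopy, $X_+$ is obtained from $X_-$ by attaching one $j$-cell for each critical point of index $j$ at level $c$. Hence one of these points has index $p$.

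In general, choose Morse functions $f_j\to f$ uniformly and in $C^2_{\rm loc}$; see \cite[Chapter 6]{Hir}. Their min-max values tend to $c$, and the critical points just found eventually lie in $\{f\le b\}$. Any limit point of these is a critical point of $f$ at level $c$ with index at most $p$.
\end{proof}

\begin{prop}
\label{exist}
If $2\sigma\tilde c(\eps,p)<E_\eps(0)$, then \eqref{pde} has a smooth solution $u\in Y$ with $E_\eps(u)=2\sigma\tilde c(\eps,p)$ and Morse index at most $p+1$.
\end{prop}

\begin{proof}
Let $Y_N\subset Y$ be the span of the first $N$ non-constant eigenfunctions of the Laplacian, and let $P_N$ be the $L^2$ projection onto $Y_N$. Let $c_N$ be the min-max value of $E_\eps$ over those $A\in\mathcal G_p$ which lie in $Y_N$. Clearly $c_N\ge2\sigma\tilde c(\eps,p)$. On any fixed $A\in\mathcal G_p$, the maps $P_N$ converge uniformly to the identity in $W^{1,2}$. So $P_NA\in\mathcal G_p$ for large $N$, and $\max_{P_NA}E_\eps\to\max_AE_\eps$. This shows that $c_N\to2\sigma\tilde c(\eps,p)$.

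The energy descends to a smooth function on $X=(Y_N\setminus\{0\})/\pm$. By the Poincar\'e inequality, its sublevel sets below $E_\eps(0)$ are compact. For large $N$, we apply Lemma \ref{morse} with $\beta=\mu^p$. It gives $u_N\in Y_N$ such that
\[
E_\eps(u_N)=c_N,\qquad \eps^2\Delta u_N=P_NW'(u_N),
\]
and such that $Q_{u_N}$ has index at most $p$ on $Y_N$.

The $u_N$ are bounded in $W^{1,2}$. Since $|W'(t)|\le C|t|$, the equation bounds them in $W^{2,2}$. A subsequence therefore converges in $W^{1,2}$ and almost everywhere to some $u\in Y$. This limit has energy $2\sigma\tilde c(\eps,p)$, and it solves \eqref{pde} with $\lambda$ equal to the average of $W'(u)/\eps$. As $W'$ has linear growth, elliptic regularity shows that $u$ is smooth.

Suppose that $u$ has Morse index at least $p+2$. Then $Q_u$ is negative definite on a $(p+1)$-dimensional subspace of $Y$. By density, we may take this subspace inside some $Y_{N_0}$. Because $W''$ is bounded, $Q_{u_N}\to Q_u$ there by dominated convergence. This contradicts the index bound for $u_N$ when $N$ is large.
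\end{proof}

Next we let $\eps\to0$.

\begin{prop}
\label{bounds}
Let $\eps_k\to0$, and let $u_k\in Y$ be smooth solutions of \eqref{pde} with parameters $\eps_k,\lambda_k$. Assume that $E_{\eps_k}(u_k)$ is bounded. Then, along a subsequence,
\begin{itemize}
\item[(i)] $u_k\to2\chi_\Omega-1$ in $L^1$, where $\Omega$ is a Caccioppoli set of volume $\frac12\vol(M)$,
\item[(ii)] $\lambda_k$ converges to a finite limit $\lambda$,
\item[(iii)] $|u_k|\le2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $e_k=\frac{\eps_k}2|\nabla u_k|^2+W(u_k)/\eps_k$. Since $|\nabla\Phi(Tu_k)|\le\frac12e_k$, the functions $\Phi(Tu_k)$ are bounded in $W^{1,1}$. A subsequence converges almost everywhere to a $BV$ function. As $\Phi$ is strictly increasing, $Tu_k$ converges almost everywhere and in $L^1$ to some $u_\infty$. By \eqref{trunc}, also $u_k\to u_\infty$ in $L^1$, so $\int_Mu_\infty=0$. Fatou's lemma gives $W(u_\infty)=0$ almost everywhere. This proves (i), with $\Omega=\{u_\infty=1\}$.

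In particular, $u_\infty$ is not constant. So we can fix a smooth vector field $\xi$ with $\int_Mu_\infty\dv\xi\ne0$. Equation \eqref{pde} implies
\[
\dv\big(e_k\,g-\eps_k\,du_k\otimes du_k\big)=\lambda_k\,du_k .
\]
Pair this with $\xi$ and integrate by parts on both sides to get
\[
\lambda_k\int_Mu_k\dv\xi=\int_Me_k\dv\xi-\eps_k\langle\nabla_{\nabla u_k}\xi,\nabla u_k\rangle .
\]
The right side is at most $C\|\xi\|_{C^1}E_{\eps_k}(u_k)$ in absolute value, while the integral on the left has a non-zero limit. Hence $\lambda_k$ is bounded, which gives (ii).

At a maximum point of $u_k$, equation \eqref{pde} gives $W'(\max u_k)\le\eps_k\lambda_k$. Since $W'(t)\ge\kappa(t-1)$ for $t\ge1$, we get $\max u_k\le1+\eps_k|\lambda_k|/\kappa$. The same argument applies to $-u_k$, and (iii) follows.
\end{proof}

\section{Surfaces Associated to the Critical Points}
\label{surf}

In this section, we state the required facts about limit interfaces and deduce Theorem \ref{main}. Let $u_k$, $\Omega$, and $\lambda$ be as in the conclusion of Proposition \ref{bounds}. Define $n$-varifolds $V_k$ by
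\[
V_k(\phi)=\frac1\sigma\int_{\{\nabla u_k\ne0\}}\phi\big(x,(\nabla u_k)^\perp\big)\,|\nabla\Phi(u_k)| .
\]
The first result is from \cite{HT}; for its Riemannian form see \cite{BW} or \cite[Section 1]{Man}.

\begin{theorem}[Hutchinson and Tonegawa]
\label{ht}
Along a subsequence, $V_k$ converges to an integral varifold $V$, and $\frac1{2\sigma}e_k\,d\!\vol\rightharpoonup\|V\|$. The multiplicity of $V$ is odd at $\mathcal H^n$-almost every point of $\bd^*\Omega$, and even at $\|V\|$-almost every other point. If $\lambda=0$, then $V$ is stationary.
\end{theorem}

For the next two statements, assume also that $3\le n+1\le7$ and that the Morse indices of the $u_k$ are bounded. The first is \cite[Theorem 4.1]{BW}, applied with the constant prescribing functions $\lambda_k/\sigma\to\lambda/\sigma$.

\begin{theorem}[Bellettini and Wickramasekera]
\label{bw}
Suppose $\lambda>0$. After a change on a null set, $\Omega$ is open and its topological boundary $\bd\Omega=\overline{\bd^*\Omega}$ is a smooth, almost-embedded hypersurface of mean curvature $\lambda/\sigma$. Furthermore,
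\[
V=|\bd\Omega|+\theta_1|\Sigma_1|+\dots+\theta_\ell|\Sigma_\ell|,
\]
where the $\Sigma_i\subset M\setminus\Omega$ are disjoint, smooth, closed minimal hypersurfaces and the $\theta_i$ are even.
\end{theorem}

The second is proved in the appendix.

\begin{prop}
\label{zero}
Suppose $\lambda=0$. Then $\spt\|V\|$ is a smooth, closed, embedded minimal hypersurface.
\end{prop}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{indep}, modifying $W$ has not changed $\tilde c(p)$. Take $\eps_k\to0$ with $\tilde c(\eps_k,p)\to\tilde c(p)<\infty$. Since $E_{\eps_k}(0)\to\infty$, Proposition \ref{exist} applies for large $k$. It gives solutions $u_k\in Y$ with energy $2\sigma\tilde c(\eps_k,p)$ and Morse index at most $p+1$. Replacing $u_k$ by $-u_k$ where necessary, we may assume $\lambda_k\ge0$. Proposition \ref{bounds} and Theorem \ref{ht} then give $\Omega$, $\lambda\ge0$, and $V$, with
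\[
\vol(\Omega)=\tfrac12\vol(M),\qquad\|V\|(M)=\tilde c(p).
\]
If $\lambda>0$, Theorem \ref{bw} finishes the proof.

If $\lambda=0$, Proposition \ref{zero} and the constancy theorem give $V=\sum_jm_j|\Gamma_j|$, where the $\Gamma_j$ are the components of $\spt\|V\|$ and the $m_j$ are positive integers. By the parity statement in Theorem \ref{ht}, $\bd\Omega$ is the union of the $\Gamma_j$ with $m_j$ odd. After a change on a null set, $\Omega$ is then a union of components of $M\setminus\spt\|V\|$. We have
\[
V=|\bd\Omega|+\sum_j2\lfloor m_j/2\rfloor\,|\Gamma_j|,
\]
and we take the $\Sigma_i$ to be those $\Gamma_j$ with $m_j\ge2$.
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{zero}. When every $\lambda_k$ is exactly zero, it is due to Tonegawa and Wickramasekera \cite{TW} and Guaraco \cite{Gua}, and we follow their strategy. Let $\reg V$ be the set of points near which $\spt\|V\|$ is a smooth embedded hypersurface. A \emph{classical singularity} is a point near which $\spt\|V\|$ is a union of three or more $C^{1,\alpha}$ hypersurfaces with boundary, which meet only along their common $C^{1,\alpha}$ boundary, and two of which are transverse there. We use two published results.
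\begin{itemize}
\item[(a)] (Mantoulidis \cite[Theorem 1(a)]{Man}) In the setting of Proposition \ref{zero}, the second variation of area has finite index on normal fields compactly supported in $\reg V$.
\item[(b)] (Wickramasekera \cite[Theorem 18.1]{Wic}) Let $n\le6$. If a stationary integral $n$-varifold in a ball of $M$ has stable regular part and no classical singularities, then its support is smooth and embedded.
\end{itemize}

\begin{lem}
\label{classical}
In the setting of Proposition \ref{zero}, $V$ has no classical singularities.
\end{lem}

The idea, taken from \cite{TW}, is to slice by $2$-planes. Near a classical singularity, some slice would contain two nearly straight level curves of $u_k$ which cross. We carry this out in a thin tube, which avoids a blow-up.

\begin{proof}
Suppose that two sheets $\Lambda_1,\Lambda_2\subset\spt\|V\|$ meet transversely along their common boundary $\Gamma$. Write $u=u_k$, $\eps=\eps_k$, $w=\Phi(u)$, and $\nu=\nabla u/|\nabla u|$. Expressions involving $\nu$ are set to zero where $\nabla u=0$.

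\emph{Step 1: there is little curvature near $\Gamma$.} Since $\dim\Gamma=n-1\ge1$, there are arbitrarily many disjoint balls centered on $\Gamma$. By the index bound, after passing to a subsequence, $Q_u\ge0$ on functions supported in one fixed such ball $B$. The multiplier disappears when \eqref{pde} is differentiated, so Bochner's formula reads
\[
\tfrac12\Delta|\nabla u|^2=|\nabla^2u|^2+\eps^{-2}W''(u)|\nabla u|^2+\operatorname{Ric}(\nabla u,\nabla u).
\]
Fix $\zeta\in C_c^\infty(B)$ equal to $1$ near the center. Insert this formula into $Q_u(\zeta|\nabla u|)\ge0$, as in \cite{Ton}, and use $|\nabla^2u|^2-|\nabla|\nabla u||^2=|\nabla\nu|^2|\nabla u|^2$. The result is
\begin{equation}
\label{stab}
\int_M\zeta^2|\nabla\nu|^2\,\eps|\nabla u|^2\le\int_M\big(|\nabla\zeta|^2+C\zeta^2\big)\,\eps|\nabla u|^2\le C.
\end{equation}

Choose smooth coordinates $(x,z)\in\R^2\times\R^{n-1}$ at the center of $B$, so that $\Lambda_i$ is tangent to $\{x_i=0\}$ at the origin. We work in a neighborhood so small that $\zeta=1$ on it, and that the Euclidean unit normal of $\Lambda_i$ has $i$-th component larger than $0.99$ in absolute value. There $\Gamma$ is a $C^1$ graph $x=\gamma(z)$ over a small ball $Z$. From now on $D$ is the coordinate derivative and $\nu=Du/|Du|$; note that $|D\nu|$ is at most $C(1+|\nabla(\nabla u/|\nabla u|)|)$.

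For small $r$, let $K_r(z)\subset\R^2\times\{z\}$ be the open coordinate square with center $\gamma(z)$ and side $2r$. Let $R_r=\bigcup_{z\in Z}K_r(z)$. Since $|Dw|=\sqrt{W(u)/2}\,|Du|$, the Cauchy-Schwarz inequality, \eqref{stab}, and Theorem \ref{ht} give
\begin{equation}
\label{small}
\limsup_{k\to\infty}\int_{R_r}|D\nu||Dw|\le C\limsup_{k\to\infty}\Big(\int_{R_r}\frac{W(u)}\eps\Big)^{1/2}\le C\|V\|(\overline{R_r})^{1/2},
\end{equation}
with $C$ independent of $r$. The right side tends to $0$ with $r$, because $\|V\|(\Gamma)=0$.

\emph{Step 2: most slices see both sheets.} Fix a smooth $h\colon\R\to[0,1]$ which vanishes exactly on $(-\infty,\frac{19}{20}]$. Fix a smooth $\eta\colon\R^2\to[0,1]$ supported in $(-\frac12,\frac12)^2$ and equal to $1$ on $[-\frac14,\frac14]^2$. For $i=1,2$, put
\[
\psi_i=\eta\Big(\frac{x-\gamma(z)}r\Big)h(\nu_i^2)\,\nu_i,\qquad a_i^k(z)=\int_{K_r(z)}\psi_i\,\bd_{x_i}w\,dx .
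\]
The products $\psi_iDw$ are Lipschitz and vanish where $Du=0$. Hence, almost everywhere,
\[
\bd_{z_j}(\psi_i\,\bd_{x_i}w)-\bd_{x_i}(\psi_i\,\bd_{z_j}w)=\bd_{z_j}\psi_i\,\bd_{x_i}w-\bd_{x_i}\psi_i\,\bd_{z_j}w .
\]
Integrating in $x$ gives $|Da_i^k|\le C\int_{K_r(z)}(r^{-1}+|D\nu|)|Dw|\,dx$. For fixed $r$, the $a_i^k$ are thus bounded in $W^{1,1}(Z)$, and a subsequence converges in $L^1(Z)$ to some $a_i$.

The integrand defining $a_i^k$ is $\eta\,h(\nu_i^2)\nu_i^2|Dw|$, which is non-negative and even in $\nu$. So for continuous $\varphi\ge0$ with compact support in $Z$, the number $\int_Z\varphi a_i^k$ is the integral against $V_k$ of a fixed non-negative continuous function. Now $V_k\to V\ge|\Lambda_i|$, and $\Lambda_i$ meets each slice in a curve of length at least $r/4$ on which $\eta=1$. It follows that
\begin{equation}
\label{lower}
a_1\ge\delta r\quad\text{and}\quad a_2\ge\delta r\quad\text{almost everywhere in }Z,
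\end{equation}
where $\delta>0$ is independent of $r$.

\emph{Step 3: level curves cannot cross.} Fix $k$ and $z$, and write $K=K_r(z)$. For a regular value $t$ of $u$, call a component of $K\cap\{u=t,\ \nu_i^2>\frac9{10}\}$ an \emph{$i$-arc} if it contains a point where $\psi_i\ne0$. An $i$-arc is a graph over the other $x$-coordinate with slope less than $\frac13$. It therefore has length at most $3r$, and it stays away from the two sides of $K$ on which $x_i$ is constant. Either it joins the other two sides, or it ends at a point where $\nu_i^2=\frac9{10}$. In the second case, $\nu_i^2$ changes by at least $\frac1{20}$ along the arc, so the integral of $|D\nu|$ over the arc is at least $\frac1{40}$.

A $1$-arc and a $2$-arc are disjoint, since $\nu_1^2+\nu_2^2\le1$. So they cannot both join opposite sides of $K$. Hence there is an $i$ for which every $i$-arc falls in the second case. For this $i$ and every regular value $t$,
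\[
\mathcal H^1\big(K\cap\{u=t,\ \psi_i\ne0\}\big)\le120\,r\int_{K\cap\{u=t\}}|D\nu|\,d\mathcal H^1 .
\]
Multiply by $\Phi'(t)$ and integrate in $t$. Sard's theorem and the coarea formula in $K$ give
\[
\min\big(a_1^k(z),a_2^k(z)\big)\le120\,r\int_{K_r(z)}|D\nu||Dw|\,dx .
\]
Now integrate over $Z$ and let $k\to\infty$. By \eqref{small} and \eqref{lower}, we obtain $\delta|Z|\le C\|V\|(\overline{R_r})^{1/2}$. This is false for small $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Suppose that $y\in\spt\|V\|\setminus\reg V$. Then $\reg V$ is stable in some ball about $y$. Indeed, a compact subset of $\reg V$ stays away from $y$, so otherwise shrinking balls would give infinitely many destabilizing fields with disjoint supports, contrary to (a). By Lemma \ref{classical} and (b), the point $y$ is regular, which is a contradiction. Thus $\spt\|V\|$ is smooth and embedded, and it is minimal because $V$ is stationary.
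\end{proof}

\end{document}
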